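# The Heumann–Hötzel model for aging solved: lifespan, meltdown and the Gompertz law

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medeiros and Onody found by simulation that the Heumann–Hötzel model supports many ages and shows several features of real aging, provided only a fraction of the babies mutate. We solve their model for an infinite population with deleterious mutations and any fertility schedule. We prove convergence to an explicit stationary state and obtain the meltdown threshold and the maximum age exactly. Neither depends on the sizes of the mutations. Two-sided bounds on the mortality then prove that postponing reproduction improves survival, and that the Gompertz law holds with an error that is small until the last few ages of life. The number of surviving ages grows only logarithmically with the genome length. The logarithmic upper bound persists when beneficial mutations are allowed, as long as the mean effect is harmful.

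## 1. Introduction

Old age comes to everyone, and it does so with striking regularity. Gompertz [1] noticed in 1825 that adult mortality grows exponentially with age. A simple evolutionary model should explain this law, and it should also say at what age life ends.

In the mutational theory of aging [2], harmful alleles accumulate at the ages where selection is weak. Hamilton [3] computed the force of selection to first order, and Charlesworth [4] obtained the Gompertz law in that linear approximation. The approximation can fail badly. Wachter, Evans and Steinsaltz [5] showed that, with free recombination, the nonlinear version of Charlesworth's elementary case has no equilibrium.

Without recombination, Steinsaltz, Evans and Wachter [6] gave a Feynman–Kac solution of a model in which age enters through a cost function. They found sufficient conditions for convergence and for unlimited accumulation of mutations. Their convergence criterion requires a finite mean reciprocal cost, which excludes uniformly distributed effects.

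Physicists have mostly studied the Penna model [7], in which mutations are all-or-none. Its stationary equations have been solved, giving catastrophic senescence [8], a bound on the lifespan [9,10] and a Gompertz regime [11]. In the Heumann–Hötzel model [12], mutations have graded effects and can strike the same gene repeatedly. Only three of eleven ages survived in the original simulations. De Medeiros and Onody [13] restricted mutations to a fraction of the babies. They then observed many ages, no meltdown, an advantage of late reproduction, catastrophic senescence and the Gompertz law. To our knowledge, these observations have remained numerical.

Here we turn them into theorems and find their limits. We use no linearization and no assumption of independence between genes. The method follows ancestral lines backwards in time, an idea familiar in mutation–selection theory [14].

## 2. The Heumann–Hötzel Model

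The ages are $x=0,\dots,L$. A genome is a vector $(G(0),\dots,G(L-1))\in[0,1]^L$. Each time step has the following stages.

- **The Verhulst factor.** Each individual survives with probability $V(t)=1-N(t)/N_{\max}$, where $N(t)$ is the total population. This is the "aleatory decimation" of [13]. We assume that $N(t)$ stays below $N_{\max}$.
- **Natural selection.** An individual of age $x<L$ reaches age $x+1$ with probability $G(x)$. Those of age $L$ die.
- **Reproduction.** An individual that has just reached age $x$ has $m_x\ge0$ babies, which inherit its genome. The *standard schedule* is $m_x=m$ for $R_{\min}\le x\le R_{\max}$, and zero otherwise.
- **Mutation.** With probability $F\in(0,1]$, a baby has one uniformly chosen gene multiplied by $e^{-U}$, where $U\in(0,\infty]$ is random.

We take the population to be infinite, so that its densities evolve deterministically. It starts from pure babies, $G\equiv1$. Put $\mu=F/L$ and $\kappa(n)=\mathbb E e^{-nU}$, with $\kappa(0)=1$. We assume that, for some $\gamma\ge0$,
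$$\kappa(n)=\gamma/n+O(n^{-2}).\tag{1}$$
This covers the uniform law on $[0,a]$ used in [13], for which $\gamma=1/a$. It also covers exponential, fixed and lethal effects. The differences $\Delta(n)=\kappa(n)-\kappa(n+1)$ are nonnegative and nonincreasing.

The Verhulst factor multiplies all densities alike, so we omit it when computing the composition of the population. For $s\in\{0,1,2,\dots\}^L$, let $B_t(s)$ be the sum of $\prod_yG(y)^{s_y}$ over the babies born at time $t$. We normalize by $B_0=1$ and set $B_t=0$ for $t<0$.

Let $\delta_y$ be the $y$th unit vector and $e_x=\delta_0+\dots+\delta_{x-1}$. A parent reaches age $x$ with probability $G(0)\cdots G(x-1)$, so for $t\ge1$
$$B_t(s)=k(s)\sum_xm_xB_{t-x}(s+e_x),\qquad k(s)=1-\mu\sum_{y<L}\bigl(1-\kappa(s_y)\bigr).\tag{2}$$

For $0\le r\le L$, let $k_r=1-\mu r$ and let $\lambda_r$ be the positive root of
$$k_r\sum_{x\le r}m_x\lambda_r^{-x}=1,\tag{3}$$
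with $\lambda_r=0$ if there is none. Define
$$\lambda=\max_r\lambda_r,\qquad \omega=\arg\max_r\lambda_r.\tag{4}$$
We assume that $\lambda>0$ and that the maximizer is unique. Ties exclude at most finitely many values of $F$, because the positive $\lambda_r$ are distinct algebraic functions of $F$. Finally, put
$$w_x=m_x\lambda^{-x},\qquad W_r=\sum_{x\le r}w_x,\qquad T_y=\sum_{y<x\le\omega}w_x .$$
By (3) and (4),
$$k_\omega W_\omega=1,\qquad k_rW_r<1\quad(r\ne\omega).\tag{5}$$
In particular $w_\omega>0$. Limits in $t$ are taken along multiples of $d=\gcd\{x\le\omega:m_x>0\}$.

## 3. Our Results

### The stationary state and the meltdown

Let $X_1,X_2,\dots$ be independent, with $\mathbb P(X=x)=k_\omega w_x$ for $x\le\omega$. Put $S_j=e_{X_1}+\dots+e_{X_j}$ and
$$\Theta=\frac{\mu\gamma}{k_\omega^2}\sum_{y<\omega}\frac1{T_y}.$$
Call $s$ *early* if $s_y=0$ for all $y\ge\omega$.

**Theorem 1.** *There is a constant $C_0>0$ such that $\lambda^{-t}t^{-\Theta}B_t(s)\to C_0\varphi(s)$ for every $s$. For early $s$,*
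$$\varphi(s)=\lim_{n\to\infty}\frac{\mathbb E\prod_{j=0}^{n-1}k(s+S_j)}{\mathbb E\prod_{j=0}^{n-1}k(S_j)}>0.\tag{6}$$
*For all other $s$, $\varphi(s)=0$ and the convergence is exponentially fast.*

Moments determine a distribution on $[0,1]^L$, so the genomes of the babies converge in law. The ages $0,\dots,\omega$ remain populated, and all later ages disappear. The survival probability at age $y$, averaged over the individuals of that age, converges to $\varphi(e_{y+1})/\varphi(e_y)$. As in [13], the mortality from natural causes is therefore
$$q(y)=1-\varphi(e_{y+1})/\varphi(e_y)\quad(y<\omega),\qquad q(\omega)=1.$$

For the proof, we iterate (2):
$$\lambda^{-t}B_t(s)=\sum_n\ \sum_{x_1+\dots+x_n=t}\ \prod_{j=1}^nk(s+S_{j-1})\,w_{x_j}.\tag{7}$$
Here the *path* $(x_1,\dots,x_n)$ lists the ages at which successive ancestors gave birth, and $S_j=e_{x_1}+\dots+e_{x_j}$. We call the product the *weight* of the path. Let $D$ be the set of early vectors whose first $\omega$ coordinates are all at least $K$.

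**Lemma 1.** *For every sufficiently large integer $K$, the total weight of the following $n$-step paths decays exponentially in $n$:*

*(a) for $s=0$, the paths with $S_0,\dots,S_{n-1}\notin D$;*

*(b) for $s=\delta_y$ with $y\ge\omega$, all paths.*

*Proof.* Every state $S$ of a path has nonincreasing coordinates. Hence $\{i:S(i)\ge K\}=\{0,\dots,r-1\}$ for some $r$, and $k(s+S)\le k_r+\kappa(K)$.

If $r=\omega$, then in both cases $s+S$ is not early, so
$$k(s+S)\le k_\omega+\kappa(K)-\mu\bigl(1-\kappa(1)\bigr).$$
By (5), for large $K$ there is thus an $\eta\in(0,1/2)$ such that $k(s+S)W_r\le1-2\eta$ at all the states considered.

Put $\Phi(S)=\sum_i(K-S(i))_+$. No step increases $\Phi$, and a step $x>r$ lowers it by at least one. With $M=W_L/\eta>1$,
$$\sum_xk(s+S)\,w_xM^{\Phi(S+e_x)}\le(1-\eta)M^{\Phi(S)}.$$
Iteration bounds the total weight by $M^{KL}(1-\eta)^n$. ∎

For early $s$, write
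$$g(s)=k(s)/k_\omega=1+c\sum_{y<\omega}\kappa(s_y),\qquad c=\mu/k_\omega.$$
A path whose steps are all at most $\omega$ has weight equal to its $\mathbb P$-probability times $\prod_{j<n}g(s+S_j)$.

**Lemma 2.** *For early $s$, the variables $Y_n(s)=n^{-\Theta}\prod_{j<n}g(s+S_j)$ converge almost surely to a limit $Y(s)\in(0,\infty)$, and $\mathbb E\sup_{n\ge1}Y_n(s)<\infty$.*

*Proof.* Let $p_y=\mathbb P(X>y)=k_\omega T_y$. Almost surely, $S_j(y)=p_yj+O(j^{2/3})$. By (1), $\ln g(s+S_j)=\Theta/j+O(j^{-4/3})$, which proves convergence.

Since $g$ is nonincreasing, it suffices to bound the supremum for $s=0$. Let $J$ be the first $j$ with $S_j\in D$. Lemma 1(a) gives $\mathbb E\prod_{j<J}g(S_j)<\infty$.

Let $\tau_i^y$ count the indices $j\ge J$ with $S_j(y)-S_J(y)=i$. For each $y$, these are independent geometric variables of mean $1/p_y$, and the whole family is independent of the path up to $J$. Define the martingales
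$$M_n^y=\sum_{i<n}\kappa(K+i)\bigl(\tau_i^y-1/p_y\bigr).$$
By (1),
$$\prod_{J\le j<n}g(S_j)\le\exp\Bigl(c\sum_{y<\omega}\sum_{i<n}\kappa(K+i)\tau_i^y\Bigr)\le Cn^\Theta\exp\Bigl(c\sum_{y<\omega}\sup_lM_l^y\Bigr).$$

For small $\alpha$ we have $\ln\mathbb Ee^{\alpha(\tau_i^y-1/p_y)}=O(\alpha^2)$. Since $\sum_i\kappa(i)^2<\infty$, it follows that $\sup_n\mathbb Ee^{2c\omega M_n^y}<\infty$ for large $K$. Doob's $L^2$ inequality makes $\exp(c\omega\sup_lM_l^y)$ integrable, and Hölder's inequality then makes the last exponential in the display integrable. Because $g\ge1$, multiplying by the independent factor $\prod_{j<J}g(S_j)$ gives an integrable bound for all $Y_n(0)$. ∎

*Proof of Theorem 1.* A path of duration $t$ has at least $t/L$ steps. If $s_y\ge1$ for some $y\ge\omega$, then $B_t(s)\le B_t(\delta_y)$, and Lemma 1(b) gives the claim.

Let $s$ be early. Cut each path in (7) just before its first step exceeding $\omega$, and call the remainder its *tail*. The tail may be empty. Let $f(\sigma)$ be the weight of a given tail when started from the vector $\sigma$. Then $f(\sigma)\le f(0)$, and the sum of $f(0)$ over all tails is finite by Lemma 1(a).

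Fix a tail of duration $h$. Let $\nu$ be the first $n$ with $X_1+\dots+X_n\ge t-h$, and let $A_{t-h}$ be the event that equality holds. The contribution of this tail to $\lambda^{-t}t^{-\Theta}B_t(s)$ is
$$\mathbb E\Bigl[t^{-\Theta}\prod_{j<\nu}g(s+S_j)\;f(s+S_\nu);\ A_{t-h}\Bigr]\le f(0)\,\mathbb E\sup_nY_n(s).\tag{8}$$

Almost surely $\nu/t\to1/\mathbb EX$. The first $\omega$ coordinates of $s+S_\nu$ diverge and the others vanish, so $f(s+S_\nu)$ tends to a constant $f_\infty$ that does not depend on $s$. By Lemma 2, the integrand in (8), without the indicator of $A_{t-h}$, converges in $L^1$ to $(\mathbb EX)^{-\Theta}f_\infty Y(s)$.

The renewal theorem [15] says that $\mathbb P(A_l)\to d/\mathbb EX$ along multiples of $d$. For other $l$, $A_l$ is empty. The same limit holds conditionally on any finite number of initial steps. Approximating $Y(s)$ in $L^1$ by functions of finitely many steps gives $\mathbb E[Y(s);A_l]\to d\,\mathbb EY(s)/\mathbb EX$.

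The bound (8) allows us to sum over the tails:
$$\lambda^{-t}t^{-\Theta}B_t(s)\to\frac{d\;\mathbb EY(s)}{(\mathbb EX)^{1+\Theta}}\sum_{\text{tails with }d\mid h}f_\infty .$$
The last sum is finite, and it is at least one because of the empty tail. Thus $\varphi(s)=\mathbb EY(s)/\mathbb EY(0)$, which equals (6) by Lemma 2. ∎

**Corollary.** *Let*
$$\mathcal R=\max_r\Bigl(1-\frac{Fr}L\Bigr)\sum_{x\le r}m_x.\tag{9}$$
*The population melts down, meaning that $N(t)\to0$, if $\mathcal R<1$. It does not if $\mathcal R>1$.*

*Proof.* By (3), $\lambda-1$ has the sign of $\mathcal R-1$. The bound (8) holds for every $t$, so $\lambda<1$ implies $N(t)\to0$. If $\lambda>1$ and $N(t)\to0$, then $V(t)\to1$. Theorem 1 would then make the number of births grow exponentially, a contradiction. ∎

For example, Figure 1 of [13] has $L=R_{\max}=17$, $R_{\min}=8$, $m=1$ and $F=0.1$, so $\mathcal R\ge9$. Equation (3) gives $\lambda_{17}<1.21$, and hence $\lambda_{17}^{-x}>0.039>\mu/k_{17}^2$ for $x\le17$. This implies (5) with $\omega=17$. All eighteen ages survive, as observed there.

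### The survival probabilities

Put $H_x=\mu\sum_{i<x}1/T_i$ and
$$E_y=\mu(\omega-y)+\mu\omega\bigl(k_\omega^{-2}-1\bigr)+T_yH_y+\tfrac12\sum_{x\le y}w_xH_x^2 .$$

**Theorem 2.** *(a) At every time and in every age class, the average of $G(y)$ is nonincreasing in $y$.*

*(b) For $y<\omega$,*
$$\frac\mu{T_y}\le q(y)\le\frac{\mu}{k_\omega^2\,(T_y-E_y)},\tag{10}$$
*where the upper bound requires $E_y<T_y$.*

Part (a) is senescence of the averaged genome, the notion used in [13]. Neither bound in (b) depends on the law of $U$.

*Proof.* (a) If $\sigma$ has nonincreasing coordinates, then
$$k(\sigma+\delta_y)=k(\sigma)-\mu\Delta(\sigma_y)\ge k(\sigma)-\mu\Delta(\sigma_{y+1})=k(\sigma+\delta_{y+1}).$$
Comparing (7) term by term gives $B_t(e_x+\delta_y)\ge B_t(e_x+\delta_{y+1})$, which is the claim for the age class $x$.

(b) Fix an early $s$, and let $\mathbb P^*$ have density $Y(s)/\mathbb EY(s)$ with respect to $\mathbb P$. The product form of $Y$ shows that, under $\mathbb P^*$, the sequence $\sigma_j=s+S_j$ is a Markov chain. It moves from $\sigma$ to $\sigma+e_x$ with probability $k(\sigma)w_x\ell_\sigma(x)$, where $\ell_\sigma(x)=\varphi(\sigma+e_x)/\varphi(\sigma)$. In particular,
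$$\sum_{x\le\omega}w_x\ell_\sigma(x)=1/k(\sigma).\tag{11}$$
Define
$$\rho_y(\sigma)=\frac{\varphi(\sigma+\delta_y)}{\varphi(\sigma)},\qquad t_y(\sigma)=\sum_{y<x\le\omega}w_x\ell_\sigma(x).$$

Using (11) at $\sigma+\delta_y$, the expected increment of $\rho_y$ in one step from $\sigma$ is
$$\rho_y(\sigma)\Bigl(\frac{k(\sigma)}{k(\sigma+\delta_y)}-1\Bigr)=\frac{\mu\Delta(\sigma_y)\rho_y(\sigma)}{k(\sigma+\delta_y)}.$$
Moreover, $\rho_y(\sigma_n)$ is the conditional expectation of $\prod_{j\ge n}k(\sigma_j+\delta_y)/k(\sigma_j)$. This is at most one, and it is the remainder of a product converging to $Y(s+\delta_y)/Y(s)>0$. Hence $\mathbb E^*\rho_y(\sigma_n)\to1$. Summing the increments gives
$$1-\rho_y(s)=\mathbb E^*\sum_{j\ge0}\Delta(\sigma_j(y))\,\frac{\mu\rho_y(\sigma_j)}{k(\sigma_j+\delta_y)}.\tag{12}$$

The coordinate $\sigma_j(y)$ increases by one with probability $k(\sigma_j)t_y(\sigma_j)$, and it tends to infinity. Summing the decrements of $\kappa(\sigma_j(y))$ gives
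$$\kappa(s_y)=\mathbb E^*\sum_{j\ge0}\Delta(\sigma_j(y))\,k(\sigma_j)\,t_y(\sigma_j).\tag{13}$$

We compare (12) and (13) term by term. Since $\varphi$ is nonincreasing, $t_y\le T_y\rho_y$. Together with $k\le1$, this gives
$$1-\rho_y(s)\ge\mu\kappa(s_y)/T_y.\tag{14}$$
The choice $s=e_y$ proves the lower bound in (10).

For the upper bound, fix an early $\sigma$. Put $\kappa_i=\kappa(\sigma_i)$ and $h_x=\mu\sum_{i<x}\kappa_i/T_i\le H_x$. By (14),
$$\ell_\sigma(x)=\prod_{i<x}\rho_i(\sigma+e_i)\le e^{-h_x}\le1-h_x+\tfrac12H_x^2.$$
We also have
$$\sum_{x\le y}w_xh_x=\mu\sum_{i<y}\kappa_i-T_yh_y,\qquad \frac1{k(\sigma)}\ge\frac1{k_\omega}-\frac\mu{k_\omega^2}\sum_{i<\omega}\kappa_i .$$
Substituting these three relations in (11) yields
$$t_y(\sigma)\ge T_y-\frac{\mu}{k_\omega^2}\sum_{i<\omega}\kappa_i+\mu\sum_{i<y}\kappa_i-T_yH_y-\tfrac12\sum_{x\le y}w_xH_x^2\ \ge\ T_y-E_y.$$
Now compare (12) and (13) at $s=e_y$, using $\rho_y\le1$ and $k\ge k_\omega$. ∎

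**Long genomes.** By this we mean the standard schedule with $m$ and $R_{\min}$ fixed and $R_{\max}\to\infty$, which forces $\mu\to0$. The following estimates are uniform in $F$, in $L\ge R_{\max}$ and in the law of $U$.

Let $\lambda_*>1$ solve $\lambda_*^{R_{\min}-1}(\lambda_*-1)=m$. It is the growth rate without mutations or an age limit. We have $\lambda_r\le\lambda\le\lambda_*$ for every fixed $r$. Letting first $\mu\to0$ and then $r\to\infty$ shows that $\lambda\to\lambda_*$.

Taking $r=\omega\mp1$ in (5) gives
$$m\lambda^{-\omega}>\frac{\mu}{k_{\omega-1}k_\omega},\qquad\text{and}\qquad m\lambda^{-\omega-1}<\frac{\mu}{k_\omega k_{\omega+1}}\quad\text{if }\omega<R_{\max}.$$
The first inequality implies $\mu\lambda^\omega<m$, and so $\mu\omega^2\to0$. Together they give
$$\omega=\min\Bigl\{R_{\max},\ \frac{\ln(mL/F)}{\ln\lambda}\Bigr\}+O(1).\tag{15}$$

Next, $T_y$ lies between two positive constant multiples of $\lambda^{-y}$, so $H_x=O(\mu\lambda^x)$. The last three terms of $E_y$ are $O(\mu^2\omega^2)$, $O(\mu)$ and $O(\mu^2\lambda^y)$, and each of these is $O(\mu)$. Therefore $E_y=O(\mu(\omega-y))$, and
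$$q(y)=\frac\mu{T_y}\Bigl[1+O\bigl(\mu\omega+\mu(\omega-y)\lambda^y\bigr)\Bigr],\qquad0\le y<\omega.\tag{16}$$
When $E_y\le T_y/2$, this follows from (10). Otherwise $\mu(\omega-y)\lambda^y$ is bounded below. Since $\mu\lambda^y<m\lambda^{y-\omega}$, the difference $\omega-y$ is then bounded above and $\mu/T_y$ is bounded below. In that case (16) follows from $0\le q\le1$.

### Later is better

**Theorem 3.** *In the standard schedule, replace $R_{\min}$ by $R'_{\min}>R_{\min}$, and mark the new quantities by primes. Then $\lambda'<\lambda$ and $\omega'\ge\omega$. For sufficiently long genomes, $q'(y)<q(y)$ at every age $R_{\min}\le y<\omega$.*

*Proof.* Removing fertility lowers every positive $\lambda_r$, so $\lambda'<\lambda$.

For $R'_{\min}\le r<\omega$, the inequality $\lambda_\omega>\lambda_r$ is equivalent to
$$\sum_{r<x\le\omega}m_x\lambda_r^{-x}>\frac1{k_\omega}-\frac1{k_r}.$$
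It remains true with the smaller number $\lambda_r'$ in place of $\lambda_r$, so $\lambda'_\omega>\lambda'_r$. Since $\lambda'_r=0$ for $r<R'_{\min}$, we obtain $\omega'\ge\omega$.

Now take long genomes and $R_{\min}\le y<\omega$. If $y\ge R'_{\min}-1$, then $T'_y\ge(\lambda/\lambda')T_y$. For smaller $y$ we have $T_y'\ge1$, while $T_y\le1/k_\omega-m\lambda^{-R_{\min}}\to1/\lambda_*$. In both cases $T'_y/T_y$ eventually exceeds a constant greater than one.

Also $\lambda'^{\,y}\le(m/\mu)^{\ln\lambda'/\ln\lambda}$, and this exponent has a limit below one. Since $\omega'=O(\ln(1/\mu))$, the error in (16) for the primed population tends to zero uniformly in $y<\omega$. Hence
$$q'(y)=(1+o(1))\,\mu/T_y'<\mu/T_y\le q(y).\qquad∎$$

### Catastrophic senescence

Let $R_{\min}=R_{\max}=R$ and $k_R>0$. Then $\lambda_r=(mk_r)^{1/R}$ for $r\ge R$, so $\omega=R$. The walk $S_j$ is deterministic, and for early $s$ formula (6) becomes
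$$\varphi(s)=\prod_{j\ge0}\frac{k(s+je_R)}{k(je_R)}.$$
At $s=e_R$ the product telescopes to $1-FR/L$. Apart from Verhulst deaths, exactly this fraction of the babies reaches the age of reproduction. By Theorem 1, none of them survives the next step.

### The Gompertz law

**Theorem 4.** *For long genomes, $q(y)=\mu[1+O(\mu\omega)]$ when $y<R_{\min}$. Uniformly for $R_{\min}\le y<\omega$,*
$$q(y)=\frac{\mu(\lambda-1)}m\,\lambda^y\,\Bigl[1+O\bigl(\mu\omega+(\omega-y)\lambda^{-(\omega-y)}\bigr)\Bigr].\tag{17}$$
*On this range the factor in square brackets is at least $1/(1-\lambda^{y-\omega})$.*

*Proof.* For $y<R_{\min}$ we have $T_y=1/k_\omega$. Otherwise $T_y=m(\lambda^{-y}-\lambda^{-\omega})/(\lambda-1)$. Insert these values in (16) and use $\mu\lambda^y<m\lambda^{y-\omega}$. The last assertion is the lower bound in (10). ∎

The mortality is thus nearly constant before maturity, exponential afterwards, and above the exponential at the end of life. These are the three regimes reported for Figure 4 of [13]. For any prescribed accuracy, the last regime occupies a bounded number of ages, while $\omega\to\infty$.

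The Gompertz slope is $\ln\lambda$. If the population size settles at a positive value, then $V=1/\lambda$, so the slope equals the environmental death rate $-\ln V$. This is the relation predicted by the linear theory [4].

### How many ages?

We finish with two variants of the mutation rule. The first is the original one of [12], restricted to deleterious mutations.

**Proposition 5.** *Let every individual mutate with probability $F$ at the end of each step. Replace $\lambda_r$ in (4) by $k_r\lambda_r^0$, where $\lambda_r^0$ is the root of (3) at $\mu=0$, and again assume a unique positive maximum. Then the fraction of individuals older than $\omega$ tends to zero exponentially.*

*Proof.* For a parent giving birth at age $x$, a mutation at age $i$ affects its survival only at the ages $i,\dots,x-1$. The weight of a step $x$ from $\sigma$ in (7) therefore becomes
$$m_x\lambda^{-x}\prod_{i=1}^xk(\sigma+e_x-e_i)\le m_x\bigl(k(\sigma)/\lambda\bigr)^x.$$
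The sum $\sum_{x\le r}m_x(k_r/\lambda)^x$ equals one at $r=\omega$ and is smaller otherwise. With this in place of (5), the proof of Lemma 1(b) shows that $\lambda^{-t}B_t(\delta_\omega)$ decays exponentially. The number of individuals of age $x>\omega$ is at most $B_{t-x}(\delta_\omega)$.

For $s=0$ and paths with all steps at most $\omega$, each step has weight at least $m_x(k_\omega/\lambda)^x$. The renewal theorem gives $\liminf\lambda^{-t}B_t(0)>0$. ∎

Take eleven ages ($L=10$), $F=1$ and $m_x=1$ for all $x\ge1$. The values of $k_r\lambda_r^0$ for $r=1,2,3$ are $0.9$, $1.294\ldots$ and $1.287\ldots$, and the later ones are below $1.2$. Hence $\omega=2$, and only three ages can survive. This is the number found in [12], although we do not claim to reproduce every detail of that simulation.

The second variant returns to mutations at birth and includes the beneficial mutations of [13].

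**Proposition 6.** *Let a mutation replace a gene $G(y)$ by $\min(1,G(y)e^u)$, with $u$ uniform on $[-a,b]$ and $a>b\ge0$ fixed. For long genomes, the growth rate $\Lambda$ without the Verhulst factor exists and tends to $\lambda_*$. There is a constant $C$ such that, for all sufficiently long genomes, the fraction of individuals older than*
$$r=\bigl\lceil\ln(L/F)/\ln\Lambda+C\bigr\rceil$$
*tends to zero exponentially in time.*

*Proof.* Let $Z_t$ be the total population without the Verhulst factor. The number of descendants is increasing in the genome, and the founders reach every age with pure genomes. An individual of age $x$ therefore accounts for at most $Z_{t+x}\le(1+m)^LZ_t$ individuals $t$ steps later.

Thus $(1+m)^LZ_t$ is submultiplicative. By Fekete's lemma, $\Lambda=\lim Z_t^{1/t}$ exists and $Z_t\ge(1+m)^{-L}\Lambda^t$. Counting the lines whose first $i$ genes never mutate gives $\lambda_i\le\Lambda\le\lambda_*$, so $\Lambda\to\lambda_*$.

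We may assume $R_{\min}\le r<L$. Put
$$\mathcal W(G)=\sum_xm_x\Lambda^{-x}G(0)\cdots G(x-1),$$
and let $\mathcal W_r$ be the part of this sum with $x\le r$. We have $\mathcal W\le C_1$. Comparing the terms $x>r$ with the term $x=R_{\min}$ gives $\mathcal W\le(1+C_2\Lambda^{-r})\mathcal W_r$. These constants depend only on $m$ and $R_{\min}$.

Let $G_0\equiv1,G_1,\dots$ be the chain of genomes under mutation alone. Generation $n$ contributes
$$v_n=\mathbb E\Bigl[G_n(r)\prod_{j<n}\mathcal W(G_j)\Bigr]$$
to $\sum_t\Lambda^{-t}B_t(\delta_r)$. Without the factor $G_n(r)$, this expectation is at most $\sum_{t\le Ln}\Lambda^{-t}Z_t=e^{o(n)}$.

Since $\mathbb Eu<0$, there is a $\theta\in(0,1]$ with $\beta=1-\mathbb Ee^{\theta u}>0$. We have $G_n(r)\le G_n(r)^\theta\le\prod e^{\theta u}$, the product running over the mutations of gene $r$.

Condition on the mutation history of the genes below $r$, and let $I$ be its number of mutations. This history determines $\prod_j\mathcal W_r(G_j)$. Each of the other $n-I$ births mutates gene $r$ independently, with probability at least $\mu$. The conditional mean of $G_n(r)$ is therefore at most $e^{-\mu\beta(n-I)}$. Also $\mathbb P(I>n/2)\le2^n(\mu r)^{n/2}$. Hence
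$$v_n\le(1+C_2\Lambda^{-r})^n\,e^{-\mu\beta n/2+o(n)}+\bigl(2C_1\sqrt{\mu r}\bigr)^n.$$

Choose $C$ so that $C_2\Lambda^{-r}\le\mu\beta/4$. Since $\mu r\to0$, the sequence $v_n$ decays exponentially for sufficiently long genomes. So does $\Lambda^{-t}B_t(\delta_r)\le\sum_{n\ge t/L}v_n$. The number of individuals of age $x>r$ is at most $B_{t-x}(\delta_r)$, and the lower bound on $Z_t$ completes the proof. ∎

## 4. Discussion

The lifespan in this model results from a compromise. Keeping one more age brings more offspring, but it exposes one more gene to mutation. The population selects the age $\omega$ that maximizes (3) and loses all later genes, through an error threshold in the sense of Eigen [16]. The independence of $\lambda$ and $\omega$ from the sizes of the mutations is an exact counterpart of Haldane's principle [17].

Two conclusions of [13] need qualification. First, the model does support arbitrarily many ages, but by (15) their number is only logarithmic in $L$ at fixed $F$, $m$ and $R_{\min}$.

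Second, in an infinite population the condition $F<1$ is neither sufficient nor necessary to prevent meltdown. With $m=2$ and $R_{\min}=R_{\max}=L$, every $F>1/2$ is fatal. With the schedule of Figure 1 of [13] and $F=1$, the choice $r=12$ in (9) gives $\mathcal R\ge25/17$. The extinction reported there for $F=1$ may be due to Muller's ratchet, a finite-size effect that we have not treated.

It is useful to compare with the Penna model. For lethal mutations, $\varphi(e_x+e_y)=\varphi(e_{\max(x,y)})$. Equation (11) at $e_y$ and at $e_{y+1}$ then gives
$$q(y)=\frac{\mu}{k_yk_{y+1}\bigl(T_y-\mu(\omega-y-1)/(k_{y+1}k_\omega)\bigr)}.$$
This shows that the term $\mu(\omega-y)$ in $E_y$ has the right order. The formula is the analogue of the Penna recursions in [9,10], and Coe and Mao [10] already derived a logarithmic bound on the lifespan of their stationary states.

Those recursions close because a lethal genome is described by a single integer, and they leave a range of possible lifespans. With graded effects the genome is a continuous vector of correlated genes. Theorem 1 determines the state that the dynamics actually reaches in this case, and Theorem 2 controls its mortality. The lower bound in (10) has a precursor in [6], where the linear theory is shown to underestimate mean mutation counts for subadditive costs. It is the matching upper bound that yields the Gompertz law in the nonlinear model.

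Our proofs assume an infinite population, pure founders, a Verhulst factor independent of the genome and no tie in (4). With beneficial mutations we have proved only the bound on the lifespan. The stationary mortality in that case remains open.

## References

[1] B. Gompertz, Phil. Trans. Roy. Soc. London **115**, 513 (1825).

[2] P. B. Medawar, *An Unsolved Problem of Biology*, Lewis, London (1952).

[3] W. D. Hamilton, J. Theor. Biol. **12**, 12 (1966).

[4] B. Charlesworth, J. Theor. Biol. **210**, 47 (2001).

[5] K. W. Wachter, S. N. Evans and D. Steinsaltz, Proc. Natl. Acad. Sci. USA **110**, 10141 (2013); arXiv:0807.0483.

[6] D. Steinsaltz, S. N. Evans and K. W. Wachter, Adv. Appl. Math. **35**, 16 (2005); arXiv:q-bio/0403002.

[7] T. J. P. Penna, J. Stat. Phys. **78**, 1629 (1995).

[8] T. J. P. Penna and S. Moss de Oliveira, *Exact results of the bit-string model for catastrophic senescence*, arXiv:adap-org/9509002.

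[9] R. M. C. de Almeida, S. Moss de Oliveira and T. J. P. Penna, Physica A **253**, 366 (1998).

[10] J. B. Coe and Y. Mao, *Analytical solution of a generalized Penna model*, arXiv:q-bio/0411007.

[11] J. B. Coe and Y. Mao, *Gompertz mortality law and scaling behaviour of the Penna model*, arXiv:q-bio/0511048.

[12] M. Heumann and M. Hötzel, J. Stat. Phys. **79**, 483 (1995).

[13] N. G. F. de Medeiros and R. N. Onody, *The Heumann-Hötzel model for aging revisited*, arXiv:cond-mat/0107467 (2001).

[14] J. Hermisson, O. Redner, H. Wagner and E. Baake, Theor. Popul. Biol. **62**, 9 (2002).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley (1968), Chapter XIII.

[16] M. Eigen, Naturwissenschaften **58**, 465 (1971).

[17] J. B. S. Haldane, Am. Nat. **71**, 337 (1937).
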